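\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Kolmogorov's laws for a Hamiltonian dyadic model]{Kolmogorov's laws and the vanishing viscosity limit for a Hamiltonian dyadic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolmogorov's laws are proved for a dyadic model with complex amplitudes and a large shell ratio. The inviscid part of the model is Hamiltonian and preserves phase volume, and no sign condition is imposed on solutions. Under steady or white noise forcing, the mean energy and the mean dissipation rate of every solution are bounded above and below independently of the viscosity, and the Kolmogorov spectrum holds up to the dissipation wavenumber. For a steady force and scaling parameter $c>1$, one fixed point attracts all solutions at an exponential rate independent of the viscosity. In the inviscid limit it selects, from a circle of steady states, the one of maximal dissipation. For small shell ratios the Hamiltonian obstructs the decay of energy.
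\end{abstract}
\maketitle

\section{Introduction}

The velocity $u$ of a viscous incompressible fluid in three dimensions obeys the Navier-Stokes equations
\begin{equation}\label{NSE}
\partial_t u+(u\cdot\nabla)u+\nabla p=\nu\Delta u+f,\qquad \nabla\cdot u=0 .
\end{equation}
For a force acting at large scales, Kolmogorov's theory (see Frisch \cite{Fr}) makes three predictions about long-time averages as $\nu\to0$. First, the energy stays bounded while the dissipation rate $\epsilon=\nu\langle\|\nabla u\|_2^2\rangle$ stays away from zero. This is the dissipation anomaly. Second, the energy density is of order $\epsilon^{2/3}\kappa^{-5/3}$. Third, this power law ends at the wavenumber $\kappa_d\sim(\epsilon/\nu^3)^{1/4}$. Anomalous dissipation has been established for specially constructed solutions of \eqref{NSE}, for instance by Bru\`e and De Lellis \cite{BD} and by Cheskidov and Peng \cite{CP}. Theorems about all solutions are available for simpler systems, notably the Burgers equation \cite{BK}, which has a maximum principle, and the dyadic model of Desnyansky and Novikov \cite{DN}.

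For nonnegative solutions of the dyadic model, Cheskidov, Friedlander, and Pavlovi\'c \cite{CFP} proved that the inviscid fixed point is a global attractor. Cheskidov and Friedlander \cite{CF} then treated the viscous model and proved the dissipation anomaly. Barbato, Flandoli, and Morandin \cite{BFM} found the decay rate of unforced inviscid solutions, and Friedlander, Glatt-Holtz, and Vicol \cite{FGV} obtained the anomaly under white noise forcing. See \cite{BM} for real solutions of mixed sign and \cite{CDF} for a survey.

The real dyadic model has two features that the fluid equations lack. Its amplitudes tend to become positive and then remain so, which fixes the direction of the energy flux. In addition, on the positive cone its nonlinearity contracts phase volume. The Euler equations, in contrast, are Hamiltonian, their Fourier truncations preserve volume, and the sign of the flux depends on the phases of the interacting modes. The GOY and Sabra models retain phases and preserve volume. Finite time blow-up for them was recently proved by Kim \cite{K}, but we know of no proof that their solutions obey Kolmogorov's laws.

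In this paper we restore the phases in the dyadic model and study the system
\begin{equation}\label{model}
\ddt a_j+\nu\lambda^{2j}a_j-\lambda^{c(j-1)}a_{j-1}^2+\lambda^{cj}\bar a_ja_{j+1}=f_j,\qquad j=0,1,2,\dots,
\end{equation}
where $a_j\in\mathbb C$, $a_{-1}=0$, $\lambda>1$, and $0<c<3$. Kolmogorov's scaling is $c=1$, and larger values of $c$ model intermittency \cite{CF}. The force is
\[
f_0=f+\sigma\dot W,\qquad f_j=0\quad\text{for } j>0,
\]
where $f,\sigma\ge0$ and the real and imaginary parts of $W$ are independent standard Brownian motions. We write
\[
\|a\|^2=\sum_{j\ge0}|a_j|^2,\qquad \|a\|_{H^1}^2=\sum_{j\ge0}\lambda^{2j}|a_j|^2 .
\]

For $\lambda=2$ and $\sigma=0$, the restriction of \eqref{model} to real sequences is the model of \cite{CF}. For $\lambda=2$ and $c=1$, the nonlinearity is that of the Burgers equation projected on the modes $\pm2^j$, and real sequences correspond to odd functions (see \cite{W,CM}). Translations act by $a_j\mapsto e^{i2^j\vartheta}a_j$, and because of this symmetry nothing is lost by taking $f\ge0$. The complex chain also describes repeated second harmonic generation, and it is used as a model of turbulence by Falkovich and coauthors \cite{VSBF,SVF,FKV}. Without viscosity and force it has the Hamiltonian form
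\begin{equation}\label{ham}
\ddt a_j=i2^j\frac{\partial H}{\partial\bar a_j},\qquad
H(a)=\sum_{j\ge0}\Big(\frac{\lambda^c}{2}\Big)^j\im\big(a_j^2\bar a_{j+1}\big).
\end{equation}
Every Galerkin truncation of \eqref{ham} preserves energy and Lebesgue measure. It is therefore recurrent, and equipartition of energy is a statistical equilibrium for it.

We show that Kolmogorov's laws nevertheless hold for all solutions of \eqref{model} when the shell ratio is large. Below, $\Lambda$ is a large absolute constant. In Section 2 we estimate a positive fixed point $\alpha$. In Section 3 we construct a phase invariant functional, which takes the place of positivity. In Section 4 we prove that if $\lambda^{c-1}\ge\Lambda$ and the force is steady, then every solution satisfies
\[
\|a(t)-\alpha\|\le C\|a(0)-\alpha\|\,e^{-\gamma t\sqrt{f/\lambda}},
\]
with absolute constants $C$ and $\gamma$. The rate does not depend on $\nu$, whereas the rate obtained in \cite{CF} for nonnegative solutions is proportional to $\nu$. In Section 5 we deduce that the mean dissipation rate tends to $\lambda^{c/6}f^{3/2}$ as $\nu\to0$.

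The remaining results of Sections 5 and 6 need only $\lambda^c\ge\Lambda$, so they include the case $c=1$, and they allow noise. With $U=\max\{f^{1/2},\sigma^{2/3}\}$, we prove that long-time averages of every solution obey
\[
\langle\|a\|^2\rangle\sim U^2,\qquad \nu\langle\|a\|_{H^1}^2\rangle\sim U^3,\qquad
\langle|a_j|^2+|a_{j+1}|^2\rangle\sim U^2\lambda^{-2cj/3},
\]
the last relation holding up to the dissipation wavenumber. Without a force, $\|a(t)\|\lesssim1/t$ uniformly in the viscosity and in the initial data.

Some restriction on the shell ratio is needed: in Section 7 we show that the decay law is false when $\lambda^c<2$ and $c\le2$. We have not determined the best value of $\Lambda$, and our proof of Kolmogorov's laws does not reach the customary ratio $\lambda=2$.

Throughout, $C$ denotes an absolute constant, and the constants implicit in $\lesssim$ and $\sim$ depend only on $\lambda$ and $c$.

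\section{The fixed point}

We use the variables and parameters
\begin{gather*}
z_j=\lambda^{c(j-1)/3}a_j,\qquad g=\lambda^{-c/3}f,\qquad s=\lambda^{-c/3}\sigma,\\
r=\lambda^{-2c/3}<1,\qquad \rho=\lambda^{2-2c/3}>1,\qquad \mu_j=\nu\rho^j .
\end{gather*}
With the convention $z_{-1}=\sqrt g$, the system \eqref{model} becomes
\begin{equation}\label{resc}
r^j\ddt z_j=z_{j-1}^2-\bar z_jz_{j+1}-\mu_jz_j,\qquad j\ge0,
\end{equation}
with the additional term $s\dot W$ when $j=0$. Also,
\[
r\|a\|^2=\sum r^j|z_j|^2,\qquad r\nu\|a\|_{H^1}^2=\sum\mu_j|z_j|^2 .
\]
Sums without limits run over $j\ge0$.

In this section $\sigma=0$ and $f,\nu>0$. A positive steady state $A$ of \eqref{resc} is a solution of
\begin{equation}\label{steady}
A_{j-1}^2=A_jB_j,\qquad B_j:=A_{j+1}+\mu_j,\qquad A_{-1}=\sqrt g .
\end{equation}

\begin{lemma}\label{l:exist}
The system \eqref{steady} has a positive solution with $\sum\mu_jA_j^2=gA_0$.
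\end{lemma}

\begin{proof}
Fix $n$, put $A_{n+1}=0$ and $A_n=\tau>0$, and solve the recursion backwards. The resulting $A_{-1}$ is continuous in $\tau$ and tends to $0$ and to $\infty$ together with $\tau$. Hence $A_{-1}=\sqrt g$ for some $\tau$. Multiplying the equations by $A_j$ and summing gives $\sum_{j\le n}\mu_jA_j^2=gA_0$, and this implies $gA_0\le g^2/\nu$. A diagonal limit as $n\to\infty$ is a nonnegative solution with $\sum\mu_jA_j^2<\infty$. It is positive because $A_{j-1}>0$ forces $A_j>0$. Since $A_j\to0$, the same summation yields the stated identity.
\end{proof}

We fix such a solution and let $\alpha_j=\lambda^{c(1-j)/3}A_j$. The next lemma replaces the monotonicity theorem of \cite{CF}. Like that theorem, which follows Heywood \cite{H}, it is proved by showing that an oscillation would grow.

\begin{lemma}\label{l:ratio}
For all $j\ge0$ we have $K_j:=A_j^2/A_{j-1}^2=A_j/B_j<\sqrt\rho$.
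\end{lemma}

\begin{proof}
Suppose that $K_j^2\ge\rho$. Write $\mu_j=\tau B_j$ and $A_{j+1}=(1-\tau)B_j$ with $0<\tau<1$. Then
\[
A_{j+2}=\frac{A_j^2}{A_{j+1}}-\rho\mu_j=\Big(\frac{K_j^2}{1-\tau}-\rho\tau\Big)B_j\ge K_j^2B_j .
\]
It follows that $A_{j+2}\ge A_j$ and $K_{j+2}\ge K_j^4\ge K_j$. By induction $A_{j+2k}\ge A_j$ for all $k$, which is impossible because $A_{j+2k}\to0$.
\end{proof}

\begin{lemma}\label{l:conv}
For every $j$ we have $A_j\to\sqrt g$ as $\nu\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:ratio} each $A_j$ is bounded uniformly in $\nu$. Any componentwise limit satisfies $A_{j-1}^2=A_jA_{j+1}$. It is therefore positive, and $\log K_j=(-2)^j\log K_0$. This sequence is bounded above only if $K_0=1$, and then all $K_j$ equal one.
\end{proof}

The energy, the flux, and the dissipation of the fixed point in shell $j$ are
\[
m_j=r^jA_j^2,\qquad \pi_j=A_j^2A_{j+1},\qquad \delta_j=\mu_jA_j^2=\pi_{j-1}-\pi_j .
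\]
In particular $\pi_j$ decreases, and $\sum\delta_j=\pi_{-1}=gA_0$. We set $\varkappa=r\sqrt\rho=\lambda^{1-c}$.

\begin{lemma}\label{l:weights}
If $\varkappa\le1/2$, then for all $j\ge0$
\[
m_{j+1}\le\varkappa m_j,\qquad
\Big(\frac{m_{j+1}}{m_j}\Big)^2\delta_j\le2\varkappa^2\pi_j,\qquad
\sqrt{f/\lambda}\;m_j\le\pi_{j-1}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $m_{j+1}/m_j=rK_{j+1}$. Next,
\[
\frac{B_j}{B_{j+1}}\le K_{j+1}+\frac{\mu_j}{\mu_{j+1}}\le2\sqrt\rho,
\qquad
\frac{\delta_j}{\pi_j}\le\frac{B_j}{A_{j+1}}=\frac{B_j}{K_{j+1}B_{j+1}},
\]
which gives the second bound. Finally, $\pi_{j-1}/m_j=r^{-j}B_j$ is nondecreasing since $2r\sqrt\rho\le1$, and $B_0^2=g/K_0\ge g/\sqrt\rho=f/\lambda$.
\end{proof}

\section{A phase invariant functional}

For real solutions, the nonlinear terms in the derivative of $\sum r^jz_j$ add up to $\frac12\sum(z_j-z_{j+1})^2$ and boundary terms. This identity underlies the attractor theorem of \cite{CFP}. It gives no information about complex solutions, whose phases are arbitrary. We will instead measure $z_j$ along the direction of $z_{j-1}^2$. This direction moves and is singular at $z_{j-1}=0$, so we need a cutoff and a corrector.

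We identify $\mathbb C$ with $\mathbb R^2$ and write $x\cdot y=\re(x\bar y)$. Fix smooth functions $h_0,h_1$ on $[0,\infty)$ with compact support such that
\begin{gather*}
h_0=1\text{ on }[0,5],\qquad 0\le h_0\le1,\qquad -1\le th_0'(t)\le0,\\
h_1=0\text{ near }0,\qquad h_1(t)=t-1\text{ on }[1/5,5].
\end{gather*}
The function $h_0$ exists because $\int_5^\infty dt/t=\infty$. Define
\[
\Psi_i(x,y)=\frac{x^2\cdot y}{|x|^2}\,h_i\Big(\frac{|y|}{|x|}\Big),\qquad \Psi_i(0,y)=0,\qquad i=0,1 .
\]
These functions are smooth on $\mathbb C^2\setminus\{0\}$ and positively homogeneous of degree one. Thus their gradients $\nabla_1\Psi_i$ and $\nabla_2\Psi_i$ in the two arguments are bounded. Also $|\Psi_i(x,y)|\le C|y|$. We set the gradients equal to zero at the origin. Along a $C^1$ curve $\Psi_i$ is locally Lipschitz, and the chain rule holds almost everywhere, since a Lipschitz function has zero derivative almost everywhere on its zero set.

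To a triple $(x,y,w)\in\mathbb C^3$ we associate
\begin{equation}\label{triple}
\begin{gathered}
e=\nabla_2\Psi_0(x,y),\qquad F=x^2-\bar yw,\qquad R=\max\{|x|,|y|,|w|\},\\
D=(|x|-|y|)^2+(|y|-|w|)^2+\big(|y||w|-e\cdot(\bar yw)\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:e}
We have $|e|\le1$, so that all three terms of $D$ are nonnegative. If $x\ne0$ and $|y|\le5|x|$, then $e=x^2/|x|^2$. In all cases
\begin{align}
e\cdot x^2&\ge|x|^2-\tfrac18(|x|-|y|)^2,\label{ex}\\
e\cdot F&\ge\Phi(x,y)-\Phi(y,w)+\tfrac18D,\label{eF}
\end{align}
where $\Phi(x,y)=\frac34|x|^2+\frac12|x||y|+\frac14|y|^2$.
\end{lemma}

\begin{proof}
If $x=0$, then $e=0$. Otherwise let $t=|y|/|x|$. Then $e$ is the image of the unit vector $x^2/|x|^2$ under the symmetric map with eigenvalue $h_0(t)+th_0'(t)$ in the direction of $y$ and eigenvalue $h_0(t)$ in the orthogonal direction. Both eigenvalues lie in $[-1,1]$, and both equal one if $t\le5$. This proves the first two claims, and also \eqref{ex} when $|y|\le5|x|$. If $|y|>5|x|$, then \eqref{ex} follows from $e\cdot x^2\ge-|x|^2$ and $16|x|^2\le(|x|-|y|)^2$. To obtain \eqref{eF}, combine \eqref{ex} with the identity
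\[
|x|^2-|y||w|=\Phi(x,y)-\Phi(y,w)+\tfrac14(|x|-|y|)^2+\tfrac14(|y|-|w|)^2 .\qedhere
\]
\end{proof}

The corrector $\Psi_1$ is chosen so that the bounded vectors
\begin{align*}
P&=\nabla_1\Psi_0(y,w)-2\nabla_2\Psi_0(x,y)+2\nabla_2\Psi_1(x,y),\\
Q&=\nabla_1\Psi_1(y,w)+\nabla_2\Psi_1(x,y)
\end{align*}
vanish wherever $D$ does.

\begin{lemma}\label{l:cancel}
We have $|F|\le CR\sqrt D$ and $R(|P|+|Q|)\le C\sqrt D$.
\end{lemma}

\begin{proof}
By homogeneity we may take $R=1$. If $D\ge1/16$, both claims follow from boundedness. Let $D<1/16$. Then $|x|,|y|,|w|$ lie in $[1/2,1]$ and are within $2\sqrt D$ of one. Moreover $e=x^2/|x|^2$, and hence
\[
|F|^2=(|x|^2-|y||w|)^2+2|x|^2\big(|y||w|-e\cdot(\bar yw)\big)\le CD .
\]
Put $x'=x/|x|$, $y'=y/|y|$, and $w'=x'^2/\bar y'$. Since $w=(x^2-F)/\bar y$, the triples $(x,y,w)$ and $(x',y',w')$ are at distance at most $C\sqrt D$. The functions $P,Q$ are smooth on $(\mathbb C\setminus\{0\})^3$, so they are Lipschitz on the compact set where all three moduli lie in $[1/2,1]$. It remains to check that $P=Q=0$ when $|x|=|y|=|w|=1$ and $\bar yw=x^2$. At such a point $e=x^2$ and $y^2\cdot w=e\cdot y$, and differentiation gives
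\begin{align*}
\nabla_2\Psi_0(x,y)&=e, & \nabla_1\Psi_0(y,w)&=2e-2(e\cdot y)y,\\
\nabla_2\Psi_1(x,y)&=(e\cdot y)y, & \nabla_1\Psi_1(y,w)&=-(e\cdot y)y .
\end{align*}
Thus $P=Q=0$.
\end{proof}

Now let $m_j$ be any positive sequence with $m_{j+1}\le m_j/4$, and define
\begin{equation}\label{V}
p_j=\sum_{k\ge0}(-2)^km_{j+k},\qquad q_j=2\sum_{k>j}p_k,\qquad V_j=p_j\Psi_0+q_j\Psi_1 .
\end{equation}
Then
\begin{equation}\label{pq}
\begin{gathered}
\tfrac12m_j\le p_j\le m_j,\qquad 0\le q_j\le3m_{j+1},\\
p_j+2p_{j+1}=m_j,\qquad q_j-q_{j+1}=2p_{j+1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:mult}
For every triple $(x,y,w)$,
\[
\nabla_2V_j(x,y)+\nabla_1V_{j+1}(y,w)=m_j(e+\xi),
\]
where
\[
|\xi|\le C,\qquad R|\xi|\le C\frac{m_{j+1}}{m_j}\sqrt D,\qquad |\xi||F|\le C\frac{m_{j+1}}{m_j}D .
\]
\end{lemma}

\begin{proof}
By \eqref{pq}, $m_j\xi=p_{j+1}P+q_{j+1}Q$. Apply Lemma~\ref{l:cancel}.
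\end{proof}

\section{The global attractor}

\begin{definition}
Let $\nu>0$. For $\sigma=0$, a solution of \eqref{model} is a function $a:[0,\infty)\to l^2$ with $C^1$ components that satisfy \eqref{model}, such that
\begin{equation}\label{ee}
\|a(t)\|^2+2\nu\int_{t_0}^t\|a\|_{H^1}^2\,d\tau\le\|a(t_0)\|^2+2f\int_{t_0}^t\re a_0\,d\tau
\end{equation}
holds for all $t\ge t_0$, both for $t_0=0$ and for almost every $t_0>0$. We call such times $t_0$ admissible.

For $\sigma>0$, a solution is an adapted process with continuous components, defined on some filtered probability space carrying $W$, that satisfies \eqref{model} in the It\^o sense, has $\E\|a(0)\|^2<\infty$, and obeys
\begin{equation}\label{see}
\E\|a(t)\|^2+2\nu\E\int_0^t\|a\|_{H^1}^2\,d\tau\le\E\|a(0)\|^2+2f\E\int_0^t\re a_0\,d\tau+2\sigma^2t .
\end{equation}
\end{definition}

These are the usual Leray-Hopf solutions. They exist for all initial data in $l^2$, as limits of Galerkin approximations. The construction uses only the energy balance and the fact that each equation involves finitely many components, and it is the same as for the real model \cite{C,FGV}. We will not use uniqueness or regularity.

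\begin{theorem}\label{t:attr}
There are absolute constants $\Lambda,C,\gamma>0$ with the following property. Let $1<c<3$, $\lambda^{c-1}\ge\Lambda$, $\sigma=0$, and $f,\nu>0$. Then every solution of \eqref{model} satisfies
\begin{equation}\label{attr}
\|a(t)-\alpha\|\le C\|a(0)-\alpha\|\,e^{-\gamma t\sqrt{f/\lambda}},\qquad t\ge0 .
\end{equation}
\end{theorem}

The hypothesis says that $\varkappa\le1/\Lambda$, so in the rest of this section $\varkappa$ is smaller than a suitable absolute constant. Put $w_j=z_j/A_j$ and $b_j=|w_j|$, so that $w_{-1}=1$. We write $e_j,F_j,R_j,D_j,\xi_j$ for the quantities of Section 3 associated with the triple $(w_{j-1},w_j,w_{j+1})$ and the weights $m_j=r^jA_j^2$. The system \eqref{resc} takes the form
\begin{equation}\label{weq}
\begin{split}
m_j\dot w_j&=\pi_{j-1}w_{j-1}^2-\pi_j\bar w_jw_{j+1}-\delta_jw_j\\
&=\pi_jF_j+\delta_j(w_{j-1}^2-w_j).
\end{split}
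\end{equation}
We will compare $N=\sum m_j|w_j-1|^2=r\|a-\alpha\|^2$ with the Lyapunov function
\[
L=\sum\Big[\tfrac12m_j(b_j^2-1)-V_j(w_{j-1},w_j)+p_j\Big].
\]
Its rate of decrease will be measured by
\begin{multline*}
G=\pi_{-1}(b_0-\re w_0)+\sum\Big[\pi_{j-1}(b_{j-1}-b_j)^2+\delta_j(b_j-1)^2\\
+\pi_j\big(b_jb_{j+1}-e_j\cdot(\bar w_jw_{j+1})\big)+\delta_j(b_j-e_j\cdot w_j)\Big].
\end{multline*}
Every term of $G$ is nonnegative. Let
\[
D_j'=(b_{j-1}-b_j)^2+(b_j-1)^2+(b_j-e_j\cdot w_j).
\]
Since $\pi_j$ and $\delta_j$ do not exceed $\pi_{j-1}$, we have
\begin{equation}\label{Gbounds}
\pi_{-1}|w_0-1|^2\le2G,\qquad \sum\pi_jD_j\le2G,\qquad \sum\delta_jD_j'\le G .
\end{equation}

\begin{lemma}\label{l:equiv}
We have $N/C\le L\le CN$ and $\sqrt{f/\lambda}\,N\le CG$.
\end{lemma}

\begin{proof}
Put $\theta_j=b_j-\Psi_0(w_{j-1},w_j)\in[0,2b_j]$ and $Z_j=(b_j-1)^2+\theta_j$, with $Z_{-1}=0$. We first claim that
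\begin{equation}\label{psi1}
|\Psi_1(w_{j-1},w_j)-(b_j-b_{j-1})|\le C(Z_{j-1}+Z_j).
\end{equation}
The left side is at most $C(b_{j-1}+b_j)$, which suffices if $Z_{j-1}+Z_j\ge1/4$. Otherwise $b_{j-1},b_j\in[1/2,3/2]$, and the left side equals $|b_j-b_{j-1}-\theta_j|\,|b_j-b_{j-1}|/b_{j-1}$. This proves \eqref{psi1}.

Now insert $\Psi_0=b_j-\theta_j$ and \eqref{psi1} into $L$. All series converge absolutely, since $\sum m_j(1+b_j^2)<\infty$. After summation by parts, the coefficient of the linear term $b_j-1$ is $m_j-p_j-q_j+q_{j+1}$, which vanishes by \eqref{pq}. Therefore
\[
\Big|L-\sum\big[\tfrac12m_j(b_j-1)^2+p_j\theta_j\big]\Big|\le C\varkappa\sum m_jZ_j,
\]
and consequently $\frac14\sum m_jZ_j\le L\le2\sum m_jZ_j$.

Next let $n_j=|w_j-1|^2$, so that $n_{-1}=0$. We claim that for $j\ge0$
\begin{equation}\label{three}
\begin{gathered}
Z_j\le C(n_{j-1}+n_j),\qquad n_j\le C(Z_j+n_{j-1}),\\
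n_{j+1}\le C(D_j+n_{j-1}+n_j).
\end{gathered}
\end{equation}
If the sum in parentheses is at least $1/16$, these inequalities follow, respectively, from
\[
Z_j\le n_j+2b_j,\qquad n_j\le2Z_j+8,\qquad \sqrt{n_{j+1}}\le2+\sqrt{n_j}+\sqrt{D_j}.
\]
If it is less than $1/16$, then all moduli involved lie in $[1/2,3/2]$. In that case $e_j=w_{j-1}^2/b_{j-1}^2$, so that
\[
|e_j-1|^2\le Cn_{j-1},\qquad |w_j-e_j|^2=(b_j-1)^2+2\theta_j .
\]
This gives the first two inequalities. The third follows from $w_{j+1}=(w_{j-1}^2-F_j)/\bar w_j$ and Lemma~\ref{l:cancel}.

Multiply the first two inequalities in \eqref{three} by $m_j$ and the third by $m_{j+1}$, and sum. As $m_{j+1}\le\varkappa m_j$, we obtain
\begin{gather*}
\sum m_jZ_j\le CN,\qquad N\le C\sum m_jZ_j+C\varkappa N,\\
N\le m_0n_0+C\sum m_{j+1}D_j+C\varkappa N .
\end{gather*}
The terms $C\varkappa N$ can be absorbed. The first line then gives $N/C\le L\le CN$. The second line, the last bound of Lemma~\ref{l:weights}, and \eqref{Gbounds} give $\sqrt{f/\lambda}\,N\le CG$.
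\end{proof}

\begin{lemma}\label{l:lyap}
For every admissible $t_0$ and every $t\ge t_0$,
\[
L(t)+\frac14\int_{t_0}^tG\,d\tau\le L(t_0).
\]
\end{lemma}

\begin{proof}
By \eqref{ee}, the function $\sum\delta_jb_j^2=\sum\mu_j|z_j|^2$ is locally integrable in time. The ratios $\pi_{j-1}/\delta_j=B_j/\mu_j$ are bounded in $j$ for fixed $\nu$, so $\sum\pi_{j-1}(b_{j-1}^2+b_j^2)$ is locally integrable too. Hence so are $G$ and $\sum m_j|\dot w_j|$. This justifies termwise differentiation of $\sum V_j$ and the rearrangements below. From \eqref{ee} and Lemma~\ref{l:mult} we get $L(t)-L(t_0)\le\int_{t_0}^t(I_1+I_2)\,d\tau$, where
\[
I_1=\pi_{-1}\re w_0-\sum\delta_jb_j^2-\sum m_je_j\cdot\dot w_j,\qquad
I_2=-\sum m_j\xi_j\cdot\dot w_j .
\]

Since $b_{-1}=1$ and $\sum\delta_j=\pi_{-1}$, summation by parts gives $\sum\pi_{j-1}(b_{j-1}^2-b_j^2)=\sum\delta_j(1-b_j^2)$. It follows that
\begin{multline*}
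\pi_{-1}b_0-\sum\delta_jb_j^2-\sum\big(\pi_{j-1}b_{j-1}^2-\pi_jb_jb_{j+1}-\delta_jb_j\big)\\
=-\frac12\sum\big[\pi_{j-1}(b_{j-1}-b_j)^2+\delta_j(b_j-1)^2\big].
\end{multline*}
By the first line of \eqref{weq}, the difference between $I_1$ and the left side of this identity is
\begin{multline*}
-\pi_{-1}(b_0-\re w_0)+\sum\pi_{j-1}\big(b_{j-1}^2-e_j\cdot w_{j-1}^2\big)\\
-\sum\pi_j\big(b_jb_{j+1}-e_j\cdot(\bar w_jw_{j+1})\big)-\sum\delta_j(b_j-e_j\cdot w_j).
\end{multline*}
Estimating the first sum by \eqref{ex}, we find $I_1\le-\frac38G$.

To bound $I_2$ we need the inequality
\begin{equation}\label{visc}
|w_{j-1}^2-w_j|\le CR_j\sqrt{D_j'} .
\end{equation}
The left side is at most $R_j(b_{j-1}+1)\le2R_j(1+\sqrt{D_j'})$, which suffices if $D_j'\ge1/16$. Otherwise $b_{j-1},b_j\in[1/2,3/2]$, and
\[
|w_{j-1}^2-w_j|^2=(b_{j-1}^2-b_j)^2+2b_{j-1}^2(b_j-e_j\cdot w_j)\le CD_j' .
\]
Now the second line of \eqref{weq}, together with \eqref{visc} and Lemmas~\ref{l:mult} and \ref{l:weights}, yields
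\begin{align*}
|I_2|&\le C\sum\frac{m_{j+1}}{m_j}\Big(\pi_jD_j+\delta_j\sqrt{D_jD_j'}\Big)\\
&\le C\varkappa\sum\Big(\pi_jD_j+\sqrt{\pi_jD_j}\sqrt{\delta_jD_j'}\Big).
\end{align*}
By \eqref{Gbounds} this is at most $C\varkappa G\le\frac18G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:attr}]
The two lemmas give $L(t)+k\int_{t_0}^tL\,d\tau\le L(t_0)$, where $k=2\gamma\sqrt{f/\lambda}$ and $\gamma>0$ is absolute. Since $L(\tau)\ge L(t)$ for almost every $\tau<t$, we have $(1+k(t-t_0))L(t)\le L(t_0)$. Apply this on each interval of a partition of $[0,t]$ by admissible times, and let the mesh tend to zero. The result is $L(t)\le L(0)e^{-kt}$, and \eqref{attr} follows from Lemma~\ref{l:equiv}.
\end{proof}

\section{Dissipation anomaly}

We denote averages by $\langle X\rangle_T=\frac1T\E\int_0^TX(t)\,dt$, where the expectation is omitted if $\sigma=0$. Once the attractor is known, the dissipation rate can be computed as in \cite{CF}.

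\begin{theorem}\label{t:exact}
Under the assumptions of Theorem~\ref{t:attr}, any family of solutions $a^\nu$ satisfies
\[
\lim_{\nu\to0}\,\lim_{T\to\infty}\nu\langle\|a^\nu\|_{H^1}^2\rangle_T=\epsilon_{\mathrm d}:=\lambda^{c/6}f^{3/2}.
\]
\end{theorem}

\begin{proof}
Fix $\nu$. Since $a^\nu(t)\to\alpha$, the inequality \eqref{ee} shows that the upper limit in $T$ is at most $f\alpha_0$. Keeping finitely many shells at a time shows that the lower limit is at least $\nu\|\alpha\|_{H^1}^2$, which equals $f\alpha_0$ by Lemma~\ref{l:exist}. By Lemma~\ref{l:conv}, $\alpha_0\to\lambda^{c/6}f^{1/2}$ as $\nu\to0$.
\end{proof}

Unlike the real model, the inviscid system \eqref{model} has a whole circle of fixed points with the Kolmogorov spectrum. One may choose any $z_0$ with $|z_0|=\sqrt g$ and set $z_{j+1}=z_{j-1}^2/\bar z_j$. Their energy fluxes $f\re a_0$ fill the interval $[-\epsilon_{\mathrm d},\epsilon_{\mathrm d}]$. The vanishing viscosity limit selects the fixed point of maximal flux,
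\[
\alpha_j^0=\lambda^{c/6}f^{1/2}\lambda^{-cj/3}.
\]
Indeed, $\alpha\to\alpha^0$ in $l^2$ by Lemmas~\ref{l:conv} and \ref{l:weights}. Solutions $a^\nu$ with a common initial datum are uniformly bounded by \eqref{attr}, so by the Arzel\`a-Ascoli theorem a subsequence converges componentwise to a solution of the inviscid system. By Fatou's lemma every such limit satisfies \eqref{attr} with $\alpha^0$ in place of $\alpha$. Its energy is thus bounded, while the force does work at the mean rate $\epsilon_{\mathrm d}$.

We turn to general $c$ and to random forces, where no fixed point is used.

\begin{theorem}\label{t:zeroth}
There is an absolute constant $\Lambda$ with the following property. Let $0<c<3$, $\lambda^c\ge\Lambda$, $U=\max\{f^{1/2},\sigma^{2/3}\}$, and $0<\nu\le U$. Then for every solution of \eqref{model} and all sufficiently large $T$,
\[
\nu\langle\|a\|_{H^1}^2\rangle_T\sim U^3,\qquad \langle\|a\|^2\rangle_T\sim U^2,\qquad
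\sup_{j\ge0}\lambda^{2cj/3}\langle|a_j|^2\rangle_T\lesssim U^2 .
\]
\end{theorem}

The hypothesis says that $r$ is smaller than a suitable absolute constant. The next three lemmas hold under this assumption for all $f,\sigma\ge0$ and $\nu,T>0$. Put
\begin{gather*}
\Gamma=\max\{g,s^{4/3}\}\sim U^2,\qquad S_j=\langle|z_j|^2\rangle_T\quad(j\ge0),\qquad \epsilon=\sum\mu_jS_j,\\
\cE=\sum r^j|z_j|^2,\qquad \eta=\frac1T\,\E\big(\cE(0)^{1/2}+\cE(T)^{1/2}\big).
\end{gather*}
The main estimate bounds each shell in terms of any later shell, with a constant that does not depend on the distance between them.

\begin{lemma}\label{l:main}
Set $S_{-1}=\Gamma+S_2$. For $0\le n<k$ we have
\[
S_n+S_{n+1}\le\tfrac1{20}S_{n-1}+CX_k,
\]
where
\[
X_k=S_{k-1}+S_k+\sqrt{S_kS_{k+1}}+\sum_{j=0}^k\mu_j\sqrt{S_j}+\eta .
\]
\end{lemma}

\begin{proof}
Take $m_j=r^j$ in \eqref{V}. Then $V_j=r^j\Psi$, where
\[
\Psi=\frac1{1+2r}\Big(\Psi_0+\frac{2r}{1-r}\Psi_1\Big).
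\]
Let $V=\sum_{j=n+1}^kr^j\Psi(z_{j-1},z_j)$, and note that $|V|\le C\cE^{1/2}$. In this proof $e_j,F_j,\xi_j$ refer to the triple $(z_{j-1},z_j,z_{j+1})$.

Suppose first that $n\ge1$ or $s=0$. Then all arguments of $V$ are $C^1$ in time, and for almost every $t$
\begin{align*}
\dot V={}&r\nabla_1\Psi(z_n,z_{n+1})\cdot(F_n-\mu_nz_n)+\sum_{j=n+1}^{k-1}(e_j+\xi_j)\cdot(F_j-\mu_jz_j)\\
&+\nabla_2\Psi(z_{k-1},z_k)\cdot(F_k-\mu_kz_k).
\end{align*}
Since $r$ is small, \eqref{eF} and Lemma~\ref{l:mult} imply
\[
(e_j+\xi_j)\cdot F_j\ge\Phi(z_{j-1},z_j)-\Phi(z_j,z_{j+1}).
\]
The right side telescopes, and $\frac14(|x|^2+|y|^2)\le\Phi(x,y)\le|x|^2+|y|^2$. Therefore
\begin{align*}
\dot V\ge{}&\big(\tfrac14-Cr\big)\big(|z_n|^2+|z_{n+1}|^2\big)-Cr|z_{n-1}|^2\\
&-C\Big(|z_{k-1}|^2+|z_k|^2+|z_k||z_{k+1}|+\sum_{j=0}^k\mu_j|z_j|\Big).
\end{align*}
Averaging gives the claim, where for $n=0$ we use $|z_{-1}|^2=g\le\Gamma$.

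Now let $n=0$ and $s>0$. Put $\ell=r^{1/2}s^{2/3}$, and in the first term of $V$ replace $\Psi(x,y)$ by $\Psi(x,y)\chi(|(x,y)|/\ell)$. Here $\chi$ is a fixed smooth function that vanishes on $[0,1]$ and equals one on $[2,\infty)$. The new function is smooth, with first derivatives bounded by $C$ and second derivatives bounded by $C/\ell$. So It\^o's formula applies, the stochastic integral has mean zero, and the It\^o correction is at most $Crs^2/\ell\le Cr^{1/2}\Gamma$ in absolute value. The coefficient of $F_0-\mu_0z_0$ is still bounded by $Cr$. The coefficient of $F_1-\mu_1z_1$ changes by at most $C$, and only where $|z_0|,|z_1|\le2\ell$. There
\[
|F_1|\le4\ell^2+2\ell|z_2|\le Cr^{1/2}(\Gamma+|z_2|^2).
\]
After averaging, the additional errors are bounded by $Cr^{1/2}S_{-1}+CX_k$, and the claim follows for small $r$.
\end{proof}

\begin{lemma}\label{l:sup}
There is a constant $C_\rho$, depending only on $\rho$, such that
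\[
S_*:=\sup_{j\ge0}S_j\le\tfrac1{10}\Gamma+C_\rho\epsilon^{2/3}+C\eta .
\]
\end{lemma}

\begin{proof}
Since $S_*\le\epsilon/\nu<\infty$, we may assume that $\epsilon>0$. Let $k\ge1$ be the least integer with $\mu_{k-1}\ge\epsilon^{1/3}$. For $j\ge k-1$ we have $S_j\le\epsilon/\mu_j\le\epsilon^{2/3}$, which settles the case $k=1$. If $k\ge2$, then $\mu_k\le\rho^2\epsilon^{1/3}$, and
\[
\sum_{j=0}^k\mu_j\sqrt{S_j}\le\Big(\epsilon\sum_{j=0}^k\mu_j\Big)^{1/2}\le C_\rho\epsilon^{2/3}.
\]
Thus $X_k\le C_\rho\epsilon^{2/3}+\eta$. Applying Lemma~\ref{l:main} to each $n<k$, we get $S_*\le\frac1{20}(\Gamma+S_*)+C_\rho\epsilon^{2/3}+C\eta$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:low}
We have $\Gamma\le5Y$, where $Y=\frac12(S_0+S_1)+\nu\sqrt{S_0}+\eta$.
\end{lemma}

\begin{proof}
Averaging the equation for $z_0$ gives $g\le Y$. If $s>0$, let $\varphi(z)=(|z|^2+s^{4/3})^{1/2}$. Then $|\nabla\varphi|\le1$ and $\Delta\varphi\ge1/\varphi$, so It\^o's formula gives
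\[
\tfrac12s^2\langle1/\varphi(z_0)\rangle_T\le g+Y\le2Y .
\]
By Jensen's inequality and $S_0\le2Y$, this implies $s^2\le4Y(2Y+s^{4/3})^{1/2}$. Since $\frac45\sqrt{7/5}<1$, we must have $Y\ge s^{4/3}/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zeroth}]
In the rescaled variables the energy inequality implies
\begin{equation}\label{ree}
\frac{\E\,\cE(T)}{2T}+\epsilon\le\frac{\E\,\cE(0)}{2T}+g\sqrt{S_0}+s^2 .
\end{equation}
As $g\sqrt{S_0}\le\epsilon+g^2/\nu$, we see that $\E\,\cE(T)=O(T)$. Hence $\eta\to0$ as $T\to\infty$. For large $T$, Lemmas~\ref{l:low} and \ref{l:sup} now give
\[
\Gamma\lesssim\epsilon^{2/3}+\sqrt{\nu\epsilon}.
\]
Since $\nu\lesssim\Gamma^{1/2}$, it follows that $\epsilon\gtrsim\Gamma^{3/2}$. Then Lemma~\ref{l:sup} gives $S_*\lesssim\epsilon^{2/3}$, and \eqref{ree} gives $\epsilon\lesssim\Gamma\epsilon^{1/3}+\Gamma^{3/2}$ for large $T$. Therefore $\epsilon\sim\Gamma^{3/2}$ and $S_*\lesssim\Gamma$. Finally, Lemma~\ref{l:low} and $\nu\lesssim\Gamma^{1/2}$ show that $S_0+S_1\gtrsim\Gamma$. Returning to the variables $a_j$ completes the proof.
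\end{proof}

Lemma~\ref{l:sup} also shows that every nonzero initial datum dissipates anomalously.

\begin{theorem}\label{t:decay}
Let $0<c<3$, $\lambda^c\ge\Lambda$, and $f=\sigma=0$. Then for every $\nu>0$ and every solution,
\[
\|a(t)\|\lesssim1/t,\qquad t>0 .
\]
\end{theorem}

\begin{proof}
Choose an admissible $t_0\in(t/4,t/2)$ and apply Lemma~\ref{l:sup} on $[t_0,t]$, with $\Gamma=0$ and $T=t-t_0\ge t/2$. By \eqref{ee},
\[
\cE(t)\le\langle\cE\rangle_T\le2S_*,\qquad \epsilon\le\cE(t_0)/t,\qquad \eta\le4\cE(t_0)^{1/2}/t .
\]
Young's inequality then gives $\cE(t)\le\frac1{32}\cE(t_0)+Mt^{-2}$, where $M$ depends only on $\rho$. Thus $t^2\cE(t)\le\frac12t_0^2\cE(t_0)+M$. The function $t^2\cE(t)$ is bounded on bounded intervals, and taking its supremum over such an interval yields $t^2\cE(t)\le2M$.
\end{proof}

\section{Dissipation length scale}

We define the energy density on pairs of neighboring shells, and the dissipation wavenumber, by
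\[
E_T(\lambda^j)=\lambda^{-j}\langle|a_j|^2+|a_{j+1}|^2\rangle_T,\qquad
\kappa_d=\Big(\frac{U^3}{\nu^3}\Big)^{\frac1{6-2c}} .
\]

\begin{theorem}\label{t:spectrum}
Under the assumptions of Theorem~\ref{t:zeroth} there is $\beta>0$, depending only on $\lambda$ and $c$, such that for every solution, all sufficiently large $T$, and all $\kappa=\lambda^j$,
\begin{align*}
E_T(\kappa)&\sim U^2\kappa^{-1-2c/3} &&\text{if }\kappa\le\beta\kappa_d,\\
E_T(\kappa)&\lesssim U^2\kappa^{-1-2c/3}(\kappa_d/\kappa)^{2-2c/3} &&\text{if }\kappa\ge\beta\kappa_d .
\end{align*}
\end{theorem}

\begin{proof}
Note that $\mu_j=U(\kappa/\kappa_d)^{2-2c/3}$. The two upper bounds follow from $S_j\lesssim U^2$ and $S_j\le\epsilon/\mu_j$, where $\epsilon\sim U^3$.

For the lower bound let $k=j+1$. We claim that $S_0+S_1\le\frac1{10}\Gamma+CX_k$. This is trivial for $k=1$. For $k\ge2$ it follows from Lemma~\ref{l:main} with $n=0$, after $S_2$ has been estimated by the same lemma with $n=1$. Lemma~\ref{l:low} now gives $\Gamma\le\frac14\Gamma+CX_k$. Since $S_*\lesssim U^2$, we conclude that
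\[
U^2\lesssim X_k\lesssim U(S_j+S_{j+1})^{1/2}+U\mu_j+\eta .
\]
If $\beta$ is small and $T$ is large, the last two terms can be absorbed, and $S_j+S_{j+1}\gtrsim U^2$.
\end{proof}

By Theorem~\ref{t:zeroth}, $U^3$ is comparable to the mean dissipation rate. For $c=1$ we have therefore obtained all three predictions recalled in Section 1, in the form
\[
\epsilon\sim U^3,\qquad E_T(\kappa)\sim\epsilon^{2/3}\kappa^{-5/3},\qquad \kappa_d\sim\Big(\frac{\epsilon}{\nu^3}\Big)^{1/4}.
\]

\section{Small shell ratios}

In this section $f=\sigma=0$. Put $\vartheta=\lambda^c/2$ and $\omega=\lambda^{2c}/2$. Let $\Delta_j=a_j^2\bar a_{j+1}$ and $\Theta_j=a_j^2a_{j+1}\bar a_{j+2}$, with $\Theta_{-1}=0$. From \eqref{model},
\[
\dot\Delta_j+\nu(2+\lambda^2)\lambda^{2j}\Delta_j
=\lambda^{cj}\big(|a_j|^4-2|a_j|^2|a_{j+1}|^2\big)+2\lambda^{c(j-1)}\Theta_{j-1}-\lambda^{c(j+1)}\Theta_j .
\]
With the weights $\vartheta^j$ the last two terms telescope, and we get
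\begin{multline}\label{virial}
\ddt\sum_{j=0}^n\vartheta^j\Delta_j+\nu(2+\lambda^2)\sum_{j=0}^n\vartheta^j\lambda^{2j}\Delta_j\\
=\sum_{j=0}^n\omega^j\big(|a_j|^4-2|a_j|^2|a_{j+1}|^2\big)-\vartheta^n\lambda^{c(n+1)}\Theta_n .
\end{multline}
The imaginary part of this identity shows that, for small ratios, Theorem~\ref{t:decay} fails on the open dense set of data where $H\ne0$. The real model cannot detect this, since $H$ vanishes on real sequences.

\begin{proposition}
Let $\lambda^c<2$ and $c\le2$. If $a^\nu$ are solutions with a common initial datum $a(0)$, then for every $t>0$
\[
\liminf_{\nu\to0}\|a^\nu(t)\|^3\ge|H(a(0))| .
\]
\end{proposition}

\begin{proof}
Here $\vartheta<1$. The last term of \eqref{virial} is bounded by $\vartheta^n\|a(0)\|^2\|a^\nu\|_{H^1}^2$, so its time integral tends to zero as $n\to\infty$. Taking imaginary parts and using \eqref{ee}, we obtain
\[
|H(a^\nu(t))-H(a(0))|\le(2+\lambda^2)\|a(0)\|^3\sum\vartheta^j\min\{1,\nu\lambda^{2j}t\}.
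\]
The right side tends to zero with $\nu$, and $|H(a)|\le\|a\|^3$.
\end{proof}

The real part of \eqref{virial} shows that there are no smooth global inviscid solutions, other than zero, once $\lambda^c>2^{3/2}$.

\begin{proposition}
Let $\lambda^c>2^{3/2}$ and $\nu=0$. If $a$ solves \eqref{model} on $[0,\infty)$ and $\sup_j\lambda^{cj}|a_j(t)|$ is locally bounded in time, then $a=0$.
\end{proposition}

\begin{proof}
The assumed decay implies that $\|a\|$ is conserved and allows us to let $n\to\infty$ in \eqref{virial}. Put $M=\sum\vartheta^j\re\Delta_j$ and $J=\sum\omega^j|a_j|^4$. By the Cauchy-Schwarz inequality, $\dot M\ge(1-2\omega^{-1/2})J$, and here $\omega>4$. Since $|a_j|\le J^{1/4}\omega^{-j/4}$ and $\vartheta<\omega^{3/4}$, we have $\|a\|^4+|M|^{4/3}\lesssim J$. Hence $\dot M\gtrsim\|a(0)\|^4+|M|^{4/3}$, which has no global solution unless $a(0)=0$.
\end{proof}

For $\lambda=2$ the condition $\lambda^c>2^{3/2}$ is exactly the restriction $c>3/2$ of \cite{CF}, and the same constant occurs in Zhang's regularity theorem \cite{Z} for nonnegative solutions. We do not know whether Theorems~\ref{t:attr} and \ref{t:zeroth} hold for $\lambda=2$ in this range.

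\end{document}
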